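\documentclass[leqno,10pt]{amsart}
\usepackage[margin=1.175in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}
\newtheorem{observation}[equation]{Observation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
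\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Spt}{\mathbf{Sp}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Open}{Open}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator*{\colim}{colim}

\title{The range of homotopy-invariance for constructible sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study for which posets $P$ and presentable $\infty$-categories $\E$ the $\infty$-category of $P$-constructible $\E$-valued (hyper)sheaves is a stratified homotopy invariant.
If filtered colimits in $\E$ are left exact, this happens exactly when $P$ is Noetherian or stalks detect equivalences of $\E$-valued (hyper)sheaves on every space.
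For abelian $\E$ and nondiscrete $P$, left exactness is necessary.
We confirm the two failures that Haine, Porta, and Teyssier predicted for sheaves that are not hypercomplete.
On the other hand, we show that no hypothesis on $P$ is needed on locally compact Hausdorff spaces or, for sheaves of spaces, on metrizable spaces and CW complexes.
The last statement does not extend to all paracompact Hausdorff spaces.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

%=====================================================================
\section{Introduction}

Let $P$ be a poset, topologized so that the open sets are the upward closed ones, and let $\E$ be a presentable $\infty$-category.
A $P$-stratified space, that is, a continuous map $S \to P$, has an $\infty$-category $\Cons_P(S;\E)$ of constructible sheaves and an $\infty$-category $\Cons_P^{\hyp}(S;\E)$ of hyperconstructible hypersheaves.
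Following Haine, Porta, and Teyssier \cite{HPT}, call a contravariant functor on $P$-stratified spaces \emph{homotopy-invariant} if it inverts all projections $S \times [0,1] \to S$.
Call it \emph{strongly homotopy-invariant} if it inverts $S \times X \to S$ whenever $X$ is weakly contractible and has a basis of weakly contractible opens (\emph{wclwc}, for short).
The main theorem of \cite{HPT} is the following:
\begin{enumerate}
	\item If $\E$ is compactly generated, then $\Cons_P^{\hyp}(-;\E)$ is strongly homotopy-invariant for every $P$.
	\item If $P$ is Noetherian (has no infinite strictly ascending sequence) and $\E$ is compactly generated, stable, or an $\infty$-topos, then $\Cons_P(-;\E)$ is homotopy-invariant and $\Cons_P^{\hyp}(-;\E)$ is strongly so.
\end{enumerate}
Its authors expect that for sheaves the Noetherian hypothesis cannot be dropped, and that strong homotopy-invariance fails.

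One would like to have invariance with no hypotheses at all.
We show that this is false, enlarge the range in which invariance is known, and for most coefficients of interest find that range exactly.

\subsection*{Statement of results}

We write $\Sh^?$ and $\Cons_P^?$ in statements that apply both to sheaves and to hypersheaves.

\begin{theorem}[Corollary \ref{cor:noetherian} \& Theorems \ref{thm:abelian} and \ref{thm:nonnoetherian}]\label{intro:main}
Let $P$ be a poset and $\E$ a presentable $\infty$-category.
\begin{enumerate}
	\item If $P$ is Noetherian and filtered colimits in $\E$ are left exact, then $\Cons_P(-;\E)$ is homotopy-invariant and $\Cons_P^{\hyp}(-;\E)$ is strongly homotopy-invariant.
	\item If $P$ is Noetherian and not discrete, and $\E$ is an abelian category, then $\Cons_P(-;\E)$ is homotopy-invariant if and only if $\E$ is a Grothendieck abelian category.
	\item If $P$ is not Noetherian, then $\Cons^?_P(-;\E)$ is homotopy-invariant if and only if it is strongly homotopy-invariant, if and only if stalks detect equivalences in $\Sh^?(S;\E)$ for every topological space $S$.
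\end{enumerate}
\end{theorem}

The hypothesis on $\E$ in (1) holds for the three classes of coefficients treated in \cite{HPT}.
It also holds for all Grothendieck abelian categories and Grothendieck prestable $\infty$-categories.
Part (3) has no hypothesis on $\E$.
For hypersheaves, its last condition is a real restriction even when $\E$ is stable or an $\infty$-topos.
We decide it when $\E$ consists of the sheaves of spaces, spectra, or abelian groups on a Tychonoff space $Y$ (Proposition \ref{prop:ShY}); it fails for $Y = \QQ$.

For sheaves, and the coefficients of \cite{HPT}, the answer can be made explicit.
Say that $\E$ is \emph{locally truncated} if it is generated under colimits by objects $c$ such that $\Map_{\E}(c,-)$ takes $n$-truncated values for some $n$ depending on $c$.

\begin{theorem}[Theorem \ref{thm:sheaves}]\label{intro:sheaves}
Let $P$ be a nonempty poset, and let $\E$ be compactly generated, stable, or an $\infty$-topos.
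\begin{enumerate}
	\item $\Cons_P(-;\E)$ is homotopy-invariant if and only if $P$ is Noetherian or $\E$ is locally truncated.
	\item $\Cons_P(-;\E)$ is strongly homotopy-invariant if and only if $\E$ is locally truncated.
\end{enumerate}
If $\E$ is stable or an $\infty$-topos, then it is locally truncated only when $\E \simeq \ast$.
\end{theorem}

So both expectations of \cite{HPT} are correct.
The counterexamples behind (1) are not Hausdorff, however, and for a reason: on the spaces that occur in geometry the Noetherian hypothesis can be removed without passing to hypersheaves.

\begin{theorem}[Theorems \ref{thm:LCH}, \ref{thm:metrizable}, and \ref{thm:Moore}]\label{intro:geometric}
Let $P$ be any poset and $S$ a $P$-stratified space.
The pullback
\begin{equation}\label{eq:intro}
	\Cons_P(S;\E) \to \Cons_P(S \times [0,1];\E)
\end{equation}
is an equivalence in each of the following cases:
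\begin{enumerate}
	\item $S$ is locally compact Hausdorff or completely metrizable, and filtered colimits in $\E$ are left exact.
	\item $S$ is metrizable or a CW complex, and $\E$ is compactly assembled.
\end{enumerate}
In case (1), $\Cons_P^{\hyp}(S;\E) \to \Cons_P^{\hyp}(S \times X;\E)$ is also an equivalence for every wclwc space $X$.
On the other hand, there is a paracompact Hausdorff $\omega_1$-stratified space $S$ for which \eqref{eq:intro} is not an equivalence with $\E = \Spc$.
\end{theorem}

Case (2) includes infinite Grassmannians and the Ran space of a manifold with its metric topology.
Nothing is assumed about the strata, so the sheaves in question need not be hypercomplete.

\begin{remark}[earlier work]
Homotopy-invariance for Noetherian $P$ and $\E = \Spc$ is due to Clausen--{\O}rsnes Jansen \cite[Proposition 3.2]{CJ}, after results of Treumann \cite{Treumann} and Lurie \cite[Appendix A]{HA} for well-behaved stratifications.
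Volpe \cite[Theorem 3.4]{Volpe} treats stable bicomplete coefficients on locally compact Hausdorff spaces, again for Noetherian $P$.
The reduction of homotopy-invariance to the conservativity of restriction to strata comes from \cite{HPT}, and all of our positive results use it.
The gluing statement we prove in \S\ref{subsec:gluing} was established by Haine \cite{Haine} for stable coefficients and for tensor products of a compactly generated $\infty$-category with an $\infty$-topos.
That restriction to strata can fail to be conservative for some non-Noetherian posets is pointed out in \cite[\S5.3]{HPT}, using \cite[Example A.13]{Aoki}.
Lejay \cite{Lejay} describes constructible sheaves on certain sequential colimits of conically stratified spaces, where they are automatically hypercomplete.
Ideas taken from general topology are credited where they are used.
\end{remark}

\begin{remark}[what is not settled]
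Suppose that $P$ is Noetherian and not discrete, that $\E$ is not abelian, and that filtered colimits in $\E$ are not left exact.
In this case our only necessary and sufficient condition is Proposition \ref{prop:criterion}, which is not intrinsic to $\E$.
We also do not give a description internal to $\E$ of the stalk condition in Theorem \ref{intro:main}(3) that is valid for all $\E$.
\end{remark}

\subsection*{Linear overview}

Section \ref{sec:background} fixes conventions and proves that the sufficient condition for homotopy-invariance in \cite{HPT} is necessary.
Sections \ref{sec:noetherian} and \ref{sec:nonnoetherian} treat Noetherian and non-Noetherian posets, and together prove Theorem \ref{intro:main}.
In \S\ref{sec:strong} we construct a wclwc space with nontrivial sheaf cohomology and deduce Theorem \ref{intro:sheaves}.
Section \ref{sec:geometric} proves Theorem \ref{intro:geometric}.

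%=====================================================================
\section{Background \& a criterion for homotopy-invariance}\label{sec:background}

In \S\ref{subsec:conventions} we collect the facts about sheaves that we need, and in \S\ref{subsec:criterion} we reformulate homotopy-invariance as a conservativity statement.
Throughout the paper, $\E$ is a presentable $\infty$-category.

\subsection{Sheaves \& hypersheaves with coefficients}\label{subsec:conventions}

\begin{notation}
For a topological space $S$, the $\infty$-category
\[
	\Sh^?(S;\E) = \Sh^?(S) \otimes \E \simeq \Fun^{\lim}(\E^{\op},\Sh^?(S))
\]
consists of the presheaves $F \in \PSh(S;\E)$ such that $\Map_{\E}(e,F(-))$ lies in $\Sh^?(S)$ for all $e \in \E$.
We write $L$ for (hyper)sheafification.
For a continuous map $f$, we write $f^{-1}$ for the presheaf pullback and $f^* = Lf^{-1}$ for the pullback on $\Sh^?$.
The latter is obtained from the case $\E = \Spc$ by tensoring with $\E$, and $f^*L \simeq Lf^{-1}$.
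The stalk of $F$ at $s \in S$ is $s^*F \simeq \colim_{V \ni s} F(V)$.

Given $\sigma \colon S \to P$, put $S_p = \sigma^{-1}(p)$, and define $S_{\geq p}$ and $S_{>p}$ similarly.
The full subcategory $\Cons_P^?(S;\E) \subset \Sh^?(S;\E)$ consists of the objects whose pullback to each $S_p$ is locally pulled back from a point.
We call its objects \emph{constructible} in both settings, and write $\LC^?$ when $P = \ast$.
A morphism of $\Sh^?(S;\E)$ is a \emph{stratumwise equivalence} if its pullback to each $S_p$ is an equivalence.
\end{notation}

\begin{recollection}\label{rec:closed}
Let $i \colon Z \hookrightarrow S$ be a closed subspace.
Since $i^{-1}i_* \simeq \id$, the functor $i_* \colon \Sh^?(Z;\E) \to \Sh^?(S;\E)$ is fully faithful.
Its image consists of the objects that are terminal on $S \smallsetminus Z$.
For sheaves of spaces this is \cite[Corollary 7.3.2.10]{HTT}.
For a hypersheaf of spaces $F$ that is terminal off $Z$, the unit $F \to i_*i^*F$ is an equivalence on stalks, hence an equivalence.
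The general case follows by applying $\Fun^{\lim}(\E^{\op},-)$.
\end{recollection}

\begin{recollection}[see \cite{Haine}]\label{rec:assembled}
If $\E$ is compactly generated, then $\Sh^?(S;\E) \simeq \Fun^{\mathrm{lex}}((\E^{\omega})^{\op},\Sh^?(S))$, and $L$ and $f^*$ are given by postcomposition.
So a family of pullback functors that is jointly conservative with coefficients in $\Spc$ remains so with coefficients in $\E$.
This property passes to \emph{compactly assembled} $\infty$-categories, which are the retracts of compactly generated ones along colimit-preserving functors.
In particular, stalks detect equivalences of hypersheaves with compactly assembled coefficients.
\end{recollection}

\begin{recollection}\label{rec:HPT}
We use three results of \cite{HPT}, each valid for all presentable $\E$.
\begin{enumerate}
	\item $\LC(-;\E)$ is homotopy-invariant and $\LC^{\hyp}(-;\E)$ is strongly homotopy-invariant \cite[\S\S3.3 and 4.2]{HPT}.
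	\item If $Y$ is locally weakly contractible, then the constant hypersheaf on $Y$ with value $e$ is $V \mapsto e^{\Pi_\infty(V)}$, where $\Pi_\infty$ is the underlying homotopy type. Moreover, $\LC^{\hyp}(Y;\E) \simeq \Fun(\Pi_\infty(Y),\E)$ \cite[\S\S2.1 and 3.2]{HPT}.
	\item Let $X = [0,1]$, or, in the case of hypersheaves, let $X$ be any wclwc space. If every stratumwise equivalence in $\Cons_P^?(S \times X;\E)$ is an equivalence, then $\Cons_P^?(S;\E) \to \Cons_P^?(S \times X;\E)$ is an equivalence \cite[\S5.2]{HPT}.
\end{enumerate}
By (1), homotopy-invariance holds for every $\E$ when $P$ is discrete.
\end{recollection}

\subsection{The criterion}\label{subsec:criterion}

\begin{proposition}\label{prop:criterion}
Let $S$ be a $P$-stratified space.
If $\pr^* \colon \Cons_P^?(S;\E) \to \Cons_P^?(S \times [0,1];\E)$ is an equivalence, then every stratumwise equivalence in $\Cons^?_P(S;\E)$ is an equivalence.

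Consequently, $\Cons_P^?(-;\E)$ is homotopy-invariant if and only if, on every $P$-stratified space, all stratumwise equivalences between constructible objects are equivalences.
For hypersheaves, this is also equivalent to strong homotopy-invariance.
\end{proposition}

\begin{proof}
For an open subset $O$ of a space $T$, let $F \mapsto F_O$ be the endofunctor of $\Sh^?(T;\E)$ obtained by tensoring the endofunctor $O \times (-)$ of $\Sh^?(T)$ with $\E$.
It has a natural map $F_O \to F$ and is compatible with pullback.
Also $F_T \simeq F$, and $F_{\varnothing}$ is initial.

Let $\phi \colon F \to G$ be a stratumwise equivalence in $\Cons_P^?(S;\E)$.
Put $O = S \times (0,1]$ and consider
\[
	\psi \colon \pr^*F \to M = \pr^*F \sqcup_{(\pr^*F)_O} (\pr^*G)_O .
\]
This is a pushout of $(\pr^*\phi)_O$, so it is a stratumwise equivalence.
In particular, $M$ is constructible.
The restriction of $\psi$ to $S \times \{0\}$ is an equivalence, and its restriction to $S \times \{1\}$ is $\phi$.
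Restriction to $S \times \{0\}$ is left inverse to $\pr^*$, so by hypothesis it is conservative on constructible objects.
Hence $\psi$ is an equivalence, and so is $\phi$.
The remaining claims follow from Recollection \ref{rec:HPT}(3).
\end{proof}

%=====================================================================
\section{Noetherian posets}\label{sec:noetherian}

In \S\ref{subsec:gluing} we prove that left exactness of filtered colimits suffices for homotopy-invariance over Noetherian posets.
In \S\ref{subsec:abelian} we prove the converse for abelian coefficients.

\subsection{Gluing along a closed subspace}\label{subsec:gluing}

Throughout this subsection, assume that filtered colimits in $\E$ are left exact.
We begin with a standard transfinite iteration.

\begin{lemma}\label{lem:lex}
For every space $S$, the functor $L \colon \PSh(S;\E) \to \Sh^?(S;\E)$ is left exact.
\end{lemma}

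\begin{proof}
Choose a regular cardinal $\kappa$ such that $\E$ is $\kappa$-compactly generated and $\E^\kappa$ is closed under finite limits \cite[Proposition 5.4.7.4]{HTT}.
Put $\cC = \Ind(\E^\kappa)$.
The colimit functor $\ell \colon \cC \to \E$ has a fully faithful right adjoint $r$.
Every cospan in $\cC$ is a filtered colimit of cospans in $\E^\kappa$ \cite[Proposition 5.3.5.15]{HTT}, both inclusions of $\E^\kappa$ preserve finite limits, and filtered colimits are left exact in $\cC$ and in $\E$.
Hence $\ell$ is left exact.

Thus $\PSh(S;\cC)$ has two accessible left exact localizations: (hyper)sheafification $L_1$ (Recollection \ref{rec:assembled}), and $L_2 = r\ell$ applied objectwise.
The objects that are local for both form $r(\Sh^?(S;\E))$.
Define endofunctors $T_\alpha$ by $T_0 = \id$, by $T_{\alpha+1} = L_1T_\alpha$ for $\alpha$ even and $T_{\alpha+1} = L_2T_\alpha$ for $\alpha$ odd, and by taking colimits along the units at limit ordinals.
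Each $T_\alpha$ is left exact.

Let $\lambda$ be a regular cardinal such that both classes of local objects are closed under $\lambda$-filtered colimits.
Then $T_\lambda F$ is local for both localizations, and $F \to T_\lambda F$ induces an equivalence on maps into any object that is local for both.
Therefore $T_\lambda r \simeq rL$.
As $r$ preserves and reflects limits, $L$ is left exact.
\end{proof}

The next result says that $\E$ \emph{respects gluing} in the sense of \cite[\S5.3]{HPT}.

\begin{theorem}\label{thm:gluing}
Let $i \colon Z \hookrightarrow S$ be a closed subspace with complement $U$.
If a morphism $\phi \colon F \to G$ of $\Sh^?(S;\E)$ restricts to an equivalence on $Z$ and on $U$, then it is an equivalence.
\end{theorem}

\begin{proof}
For $V \subset S$ open, $(i_*i^{-1}F)(V)$ is the filtered colimit of the $F(W)$ over the opens $W$ with $V \cap Z \subset W \subset V$.
For each such $W$ we have $V = W \cup (V \cap U)$, so
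\[
	F(V) \simeq F(W) \times_{F(W \cap U)} F(V \cap U),
\]
and likewise for $G$.
Since $\phi$ is an equivalence on opens of $U$, it follows that $F(V) \simeq F(W) \times_{G(W)} G(V)$.
Taking the colimit over $W$, we see that $\phi$ is a pullback of $i_*i^{-1}\phi$ in $\PSh(S;\E)$.
By Lemma \ref{lem:lex}, $\phi$ is then a pullback of $\phi' = Li_*i^{-1}\phi$.

The source and target of $i_*i^{-1}\phi$ are terminal on $U$, hence so are those of $\phi'$.
By Recollection \ref{rec:closed}, $\phi' \simeq i_*i^*\phi'$.
Finally,
\[
	i^*\phi' \simeq Li^{-1}i_*i^{-1}\phi \simeq Li^{-1}\phi = i^*\phi
\]
is an equivalence.
So $\phi'$ and $\phi$ are equivalences.
\end{proof}

\begin{lemma}\label{lem:devissage}
Let $f \colon T \to Y$ be continuous and let $\phi$ be a morphism of $\Sh^?(T;\E)$.
Suppose that every nonempty closed subspace of $Y$ has a nonempty relatively open subset $A$ such that $\phi$ is an equivalence on $f^{-1}(A)$.
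Then $\phi$ is an equivalence.
\end{lemma}

\begin{proof}
By descent, there is a largest open $V \subset Y$ such that $\phi$ is an equivalence on $f^{-1}(V)$.
If $V \neq Y$, choose $A \subset Y \smallsetminus V$ as in the statement.
Then $V \cup A$ is open in $Y$ and $A$ is closed in $V \cup A$.
Theorem \ref{thm:gluing} shows that $\phi$ is an equivalence on $f^{-1}(V \cup A)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:noetherian}
Let $P$ be Noetherian.
For every $\sigma \colon S \to P$, all stratumwise equivalences in $\Sh^?(S;\E)$ are equivalences.
Hence $\Cons_P(-;\E)$ is homotopy-invariant and $\Cons_P^{\hyp}(-;\E)$ is strongly homotopy-invariant.
\end{corollary}

\begin{proof}
If $C \subset S$ is nonempty and $p$ is maximal in $\sigma(C)$, then $C \cap S_p = C \cap S_{\geq p}$ is nonempty and open in $C$.
Apply Lemma \ref{lem:devissage} with $f = \id$, and then Proposition \ref{prop:criterion}.
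\end{proof}

\subsection{The converse for abelian coefficients}\label{subsec:abelian}

Some hypothesis on the coefficients is needed, even on a compact metric space with two strata.

\begin{example}
Let $S = \NN \cup \{\infty\}$ be the one-point compactification of $\NN$, with strata $\{\infty\}$ and $\NN$.
Let $\E$ be the complete lattice of closed subsets of $S$.
The formulas $F(V) = S \smallsetminus V$ and $G(V) = S \smallsetminus (V \cap \NN)$ define sheaves $F \leq G$, which are constructible because the strata are discrete.
They agree on $\NN$ and both have stalk $S$ at $\infty$, but $F(S) \neq G(S)$.
By Proposition \ref{prop:criterion}, $\Cons^?_P(-;\E)$ is not homotopy-invariant for any nondiscrete $P$.
\end{example}

For the rest of this subsection, $\E$ is a presentable abelian category.
Then all $\E$-valued sheaves are hypersheaves.

\begin{definition}
Let $I$ be a directed poset.
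A diagram $B \colon I \to \E$ is \emph{acyclic} if for every short exact sequence $0 \to K \to A \to B \to 0$ of diagrams, the map $\colim K \to \colim A$ is a monomorphism.
\end{definition}

A direct summand of an acyclic diagram is acyclic.

\begin{lemma}\label{lem:acyclic}
Assume that $P$ is not discrete and that $\Cons_P(-;\E)$ is homotopy-invariant.
Let $U$ be a space, $H \in \LC(U;\E)$, and $(W_k)_{k \in I}$ a decreasing family of opens of $U$ indexed by a directed poset.
Then the diagram $B_k = H(W_k)$ is acyclic.
\end{lemma}

\begin{proof}
Let $S = U \sqcup \{\infty\}$, where $V$ is open if $V \cap U$ is open in $U$ and, in case $\infty \in V$, contains some $W_k$.
Choose $p < q$ in $P$, and stratify $S$ by $\infty \mapsto p$ and $U \mapsto q$.

Let $A \to B$ be a map of diagrams whose naturality squares are cartesian.
Put $F_A(V) = H(V)$ if $\infty \notin V$, and
\[
	F_A(V) = H(V \cap U) \times_{B_k} A_k \qquad \text{if } W_k \cup \{\infty\} \subset V .
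\]
This does not depend on $k$.
For $\infty \in V' \subset V$ we have $F_A(V) = F_A(V') \times_{H(V' \cap U)} H(V \cap U)$.
It follows that $F_A$ is a sheaf: a compatible family on a cover of $V \ni \infty$ glues uniquely over $V \cap U$, and the result extends uniquely to $V$ by means of any member of the cover that contains $\infty$.
The sheaf $F_A$ restricts to $H$ on $U$, so it is constructible.
It satisfies $F_A(W_k \cup \{\infty\}) = A_k$ and has stalk $\colim A$ at $\infty$.
By Proposition \ref{prop:criterion}, a map over $B$ between two such diagrams is therefore an isomorphism as soon as it induces one on colimits.

Now let $0 \to K \to A \to B \to 0$ be exact, and put $b = \colim K$.
Pushing out along $K \to b$ does not change $\colim A$, so we may assume that $K$ is constant with value $b$.
Let $b'$ be the kernel of $b \to \colim A$.
The maps $A \to B$ and $A/b' \to B$ are epimorphisms with constant kernel, so their naturality squares are cartesian.
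The map $A \to A/b'$ induces an isomorphism on colimits.
Hence it is an isomorphism, and $b' = 0$.
\end{proof}

\begin{theorem}\label{thm:abelian}
Let $P$ be a nondiscrete poset and $\E$ a presentable abelian category.
If $\Cons_P(-;\E)$ is homotopy-invariant, then filtered colimits in $\E$ are exact.
The converse holds if $P$ is Noetherian.
\end{theorem}

\begin{proof}
The converse is Corollary \ref{cor:noetherian}.
Assume homotopy-invariance.
We first show that for any directed poset $I$, the following diagrams are acyclic:
\begin{enumerate}
	\item[(a)] $k \mapsto \prod_{j \geq k} X_j$, for any family of objects $(X_j)_{j \in I}$;
	\item[(b)] any increasing family $(M_k)_{k \in I}$ of subobjects of an object $M$.
\end{enumerate}
For (a), apply Lemma \ref{lem:acyclic} to the discrete space $I$, with $W_k = \{j \mid j \geq k\}$.
For (b), let $U$ be a wedge of circles indexed by $I$, and obtain $W_k$ by deleting the midpoints of the circles indexed by $j \not\geq k$.
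Put $N = \prod_j M/M_j$, and let $\nu_j$ be the square-zero endomorphism
\[
	M \oplus N \to M \to M/M_j \to N \to M \oplus N .
\]
Its kernel is $M_j \oplus N$.
By Recollection \ref{rec:HPT}(2), there is a locally constant sheaf $H$ on $U$ with stalk $M \oplus N$ and monodromy $1 + \nu_j$ around the $j$-th circle.
Taking invariants gives $H(W_k) = \bigcap_{j \geq k} \ker \nu_j = M_k \oplus N$.
So (b) follows from Lemma \ref{lem:acyclic} by passing to a summand.

Applying (b) to the finite partial sums of a coproduct shows that coproducts in $\E$ are exact.
Hence the homology objects $\mathrm{H}_n(I;-)$ of the bar complex form a homological $\delta$-functor on $\Fun(I,\E)$ with $\mathrm{H}_0 = \colim$.
In positive degrees it vanishes on the diagrams $k \mapsto \bigoplus_{j \leq k} X_j$ \cite[Appendix II]{GZ}.
For any diagram $X$ there are short exact sequences, natural in $k$,
\[
	0 \to X'_k \to \bigoplus_{j \leq k} X_j \to X_k \to 0
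	\qquad\text{and}\qquad
	0 \to X_k \to \prod_{j \geq k} X_j \to X''_k \to 0 .
\]
The first shows that $\mathrm{H}_1(I;-)$ vanishes on acyclic diagrams, and that $\mathrm{H}_2(I;X) \cong \mathrm{H}_1(I;X')$.
The $X'_k$ are subobjects of $\bigoplus_{j \in I} X_j$, so by (b) the functor $\mathrm{H}_2(I;-)$ is zero.
By (a), the second sequence gives an epimorphism $\mathrm{H}_2(I;X'') \to \mathrm{H}_1(I;X)$.
So $\mathrm{H}_1(I;-)$ is zero as well, and $I$-indexed colimits are exact.
\end{proof}

For instance, homotopy-invariance fails for derived $p$-complete abelian groups and every nondiscrete poset.

%=====================================================================
\section{Non-Noetherian posets}\label{sec:nonnoetherian}

In \S\ref{subsec:stalks} we prove Theorem \ref{intro:main}(3).
The idea is that every space is a retract, as a locale, of an $\NN$-stratified space with discrete strata.
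In \S\ref{subsec:ShY} we work out the resulting condition for a family of coefficients.

\subsection{Reduction to stalks}\label{subsec:stalks}

The following construction is in the spirit of Junnila's presentation of an arbitrary space as an open image of a $\sigma$-discrete one \cite{Junnila}.

\begin{construction}
Let $S$ be a topological space and put $\widetilde{S} = S \times \NN$ as a set.
Regard a subset $A \subset \widetilde{S}$ as a sequence $(A_n)$ of subsets of $S$, and declare it open if
\[
	A_n \subset \interior(A_{n+1}) \quad \text{for all } n .
\]
This is a topology.
The projections $\pi \colon \widetilde{S} \to S$ and $\widetilde{S} \to \NN$ are continuous, where $\NN$ is regarded as a poset.
The fibers of the second projection are discrete, since $(\varnothing,\dots,\varnothing,\{s\},S,S,\dots)$ is open.
\end{construction}

\begin{lemma}\label{lem:retract}
The functor $\pi^* \colon \Sh^?(S;\E) \to \Sh^?(\widetilde{S};\E)$ has a left inverse. In particular, it is conservative.
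\end{lemma}

\begin{proof}
For $A \subset \widetilde{S}$ open, the set $u(A) = \bigcup_n A_n$ is open in $S$.
The map $u \colon \Open(\widetilde{S}) \to \Open(S)$ preserves unions.
It preserves finite intersections because the sequences $(A_n)$ are increasing.
Also $u(\pi^{-1}(V)) = V$.
So $u$ induces a left exact left adjoint $\Sh(\widetilde{S}) \to \Sh(S)$ that is left inverse to $\pi^*$.
Left exact left adjoints preserve $\infty$-connected maps, so this retraction passes to hypercompletions.
Now tensor with $\E$.
\end{proof}

\begin{theorem}\label{thm:nonnoetherian}
Let $P$ be a poset that is not Noetherian. The following are equivalent:
\begin{enumerate}
	\item $\Cons_P^?(-;\E)$ is strongly homotopy-invariant.
	\item $\Cons_P^?(-;\E)$ is homotopy-invariant.
	\item For every space $S$, the stalk functors on $\Sh^?(S;\E)$ are jointly conservative.
\end{enumerate}
\end{theorem}

\begin{proof}
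Clearly (1) implies (2).
Assume (2), and let $\phi$ be a morphism of $\Sh^?(S;\E)$ that is an equivalence on stalks.
A sequence $p_0 < p_1 < \cdots$ in $P$ makes $\widetilde{S} \to \NN \to P$ a $P$-stratified space with discrete strata.
Every object of $\Sh^?(\widetilde{S};\E)$ is then constructible, and $\pi^*\phi$ is a stratumwise equivalence.
By Proposition \ref{prop:criterion} and Lemma \ref{lem:retract}, $\phi$ is an equivalence.

Assume (3).
Stratumwise equivalences are equivalences on stalks, so for hypersheaves (1) follows from Proposition \ref{prop:criterion}.
For sheaves, note that the stalk functors factor through hypercompletion.
So (3) implies that every $\E$-valued sheaf on every space is a hypersheaf, and we are back in the previous case.
\end{proof}

\subsection{Sheaves on a space as coefficients}\label{subsec:ShY}

Condition (3) holds for hypersheaves with compactly assembled coefficients.
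The next result gives other cases where it holds, and cases where it fails.
The second half of the proof adapts Isbell's argument for the non-spatiality of products of locales \cite{Isbell}.

\begin{proposition}\label{prop:ShY}
Let $P$ be a non-Noetherian poset, $Y$ a Tychonoff space, and $\cD$ one of $\Spc$, $\Spt$, $\Ab$.
Put $\E = \Sh(Y;\cD)$.
Then $\Cons_P^{\hyp}(-;\E)$ is homotopy-invariant if and only if every nonempty closed subspace of $Y$ has a nonempty relatively open subset that is locally compact.
\end{proposition}

\begin{proof}
We use Theorem \ref{thm:nonnoetherian}.
Assume the condition on $Y$, and let $\phi$ be a morphism of
\[
	\Sh^{\hyp}(S;\E) \simeq \Sh(Y;\Sh^{\hyp}(S;\cD))
\]
that is an equivalence at each point of $S$.
If $A \subset Y$ is locally compact, then $\Sh(A)$ is compactly assembled \cite[Proposition 21.1.7.1]{SAG}, hence so is $\Sh(A;\cD)$.
By Recollection \ref{rec:assembled}, the restriction of $\phi$ to $A$, viewed in $\Sh^{\hyp}(S;\Sh(A;\cD))$, is an equivalence.
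Filtered colimits in $\Sh^{\hyp}(S;\cD)$ are left exact, so Lemma \ref{lem:devissage} applied to $\id_Y$ shows that $\phi$ is an equivalence.

Conversely, let $C \subset Y$ be a nonempty closed subspace with no nonempty locally compact open subset.
Let $K$ be the closure of $C$ in a Hausdorff compactification $\overline{Y}$ of $Y$.
Then $K \smallsetminus C$ is dense in $K$ and disjoint from $Y$.
Let $S$ be any subspace of $K \smallsetminus C$ that is dense in $K$.
The $\infty$-topos $\mathcal{T} = \Sh^{\hyp}(S) \otimes \Sh(Y)$ is the coproduct of its two factors with respect to left exact left adjoints \cite[Example 4.8.1.19]{HA}.
Let $O \in \mathcal{T}$ be the union of the subterminal objects $(I \cap S) \boxtimes (J \cap Y)$, where $I$ and $J$ range over the pairs of disjoint opens of $\overline{Y}$.
Since $\overline{Y}$ is Hausdorff and $S \cap Y = \varnothing$, the stalk of $O$ at any $s \in S$ is the terminal object of $\Sh(Y)$.

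Let $\mathbb{B}$ be the complete Boolean algebra of regular open subsets of $K$.
Taking the interior of the closure in $K$ defines maps of frames $\Open(S) \to \mathbb{B}$ and $\Open(Y) \to \Open(C) \to \mathbb{B}$.
As $S$ and $C$ are dense in $K$, these agree on the traces of opens of $\overline{Y}$.
So the induced left exact left adjoint $\mathcal{T} \to \Sh^{\hyp}(\mathbb{B})$ sends $O$ to the initial object.
Let $d \in \cD$ be the point, the sphere spectrum, or $\ZZ$.
Since $0 \neq 1$ in $\mathbb{B}$, the constant hypersheaf on $\mathbb{B}$ with value $d$ is not initial.
Hence $O \otimes d \to 1 \otimes d$ is not an equivalence in $\mathcal{T} \otimes \cD \simeq \Sh^{\hyp}(S;\E)$, although it is one at every point of $S$.
\end{proof}

\begin{example}\label{ex:rationals}
For $Y = \QQ$ we may take $\overline{Y} = [-\infty,\infty]$ and $S = \QQ + \sqrt{2}$.
Any bijection $S \to \NN$ is a stratification whose strata are points.
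So by Proposition \ref{prop:criterion}, invariance with coefficients in $\Sh(\QQ;\cD)$ already fails on a countable metric space.
This holds for sheaves as well, since the morphism constructed above is also a morphism of sheaves.
\end{example}

%=====================================================================
\section{Strong homotopy-invariance for sheaves}\label{sec:strong}

In \S\ref{subsec:poset} we construct a countable wclwc space and compute the global sections of its constant sheaves.
In \S\ref{subsec:classification} we deduce Theorem \ref{intro:sheaves}.

\subsection{A weakly contractible poset with cohomology}\label{subsec:poset}

Throughout this subsection, assume that filtered colimits in $\E$ are left exact.

\begin{notation}\label{ntn:gamma}
For a space $Y$ and $e \in \E$, write $e_Y$ for the constant sheaf and $\Gamma(Y;e)$ for its global sections.
By Recollection \ref{rec:HPT}, $\Gamma(-;e)$ inverts homotopy equivalences, and for locally weakly contractible $Y$ hypercompletion gives a natural map
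\[
	\gamma_Y \colon \Gamma(Y;e) \to e^{\Pi_\infty(Y)} .
\]
A poset $Y$ has the basis of contractible opens $Y_{\geq y}$, and $\Pi_\infty(Y)$ is naturally the realization $|Y|$ of its nerve \cite{McCord}.
If $Y$ is finite, then Corollary \ref{cor:noetherian} for $\id \colon Y \to Y$ shows that all sheaves on $Y$ are hypersheaves.
So $\gamma_Y$ is an equivalence for finite posets and for disjoint unions of them.
\end{notation}

The poset $R$ below is modeled on Borsuk's locally contractible compactum with infinitely many nonzero Betti numbers \cite{Borsuk}.

\begin{construction}
Let $R$ have elements $x_n^+$ and $x_n^-$ for $n \geq 0$, and $y_n$ for $n \geq 1$.
Its strict relations say that both of $x_m^{\pm}$ lie below $x_n^+$, $x_n^-$, and $y_n$ whenever $m < n$.
For $N \geq 1$, let $R_N$ consist of the elements of index at most $N$, together with an element $\eta$ that lies above all $x_n^{\pm}$ and is incomparable with the $y_n$.
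Sending the elements of index greater than $N$ to $\eta$ defines a tower of surjections $q_N \colon R \to R_N$.

The $x_n^{\pm}$ span a contractible subcomplex $S^\infty \subset |R|$, and $y_n$ contributes a cone on $S^{n-1} \subset S^\infty$.
Likewise, the $x_n^\pm$ and $\eta$ span a contractible subcomplex of $|R_N|$.
Collapsing these subcomplexes identifies the tower of maps $|R| \to |R_N|$ with the projections
\[
	W = \bigvee_{n \geq 1} S^n \longrightarrow W_N = \bigvee_{n = 1}^{N} S^n .
\]
For $e \in \E$, write $\theta_e \colon \colim_N e^{W_N} \to e^W$ for the induced map.
\end{construction}

For $\E = \Spc$, the next lemma is an instance of the compatibility of shape with inverse limits; compare \cite{Lehner}.

\begin{lemma}\label{lem:R}
The map $\gamma_R$ is identified with $\theta_e$.
\end{lemma}

\begin{proof}
By naturality of $\gamma$, it suffices to show that $\colim_N \Gamma(R_N;e) \to \Gamma(R;e)$ is an equivalence.
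Let $\mathcal{K}$ be the set of opens of $R$ that are preimages of opens of some $R_N$.
These are exactly the finite unions of sets $R_{\geq r}$.
So $\mathcal{K}$ is a basis of quasicompact opens that is closed under finite intersections.
By \cite[Proposition 1.1.4.4]{SAG}, a presheaf on $R$ is a sheaf if and only if it is right Kan extended from $\mathcal{K}$ and satisfies descent for finite covers in $\mathcal{K}$.
Consequently, if a presheaf $\Phi$ satisfies descent for finite covers in $\mathcal{K}$, then its sheafification is the right Kan extension of $\Phi|_{\mathcal{K}}$, and has the same values on $\mathcal{K}$.

Take $\Phi = \colim_N q_N^{-1}(e_{R_N})$, formed in presheaves.
Its sheafification is $e_R$.
For $V \in \mathcal{K}$ and $N$ large, $V$ is the preimage of the open set $q_N(V)$, so $\Phi(V) \simeq \colim_{N \gg 0} \Gamma(q_N(V);e)$.
A finite cover in $\mathcal{K}$ comes from $R_N$ for all large $N$, and descent for it is a finite limit condition.
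So $\Phi$ satisfies descent for such covers, and $\Gamma(R;e) \simeq \Phi(R)$.
\end{proof}

We now cone off the spheres in $|R|$.

\begin{construction}\label{constr:X}
For $n \geq 1$, let $C_n = \{x_m^{\pm} \mid m < n\} \cup \{x_n^+, y_n\} \subset R$.
Then $|C_n|$ is an $n$-sphere, and it maps by a homotopy equivalence onto the $n$-th summand of $W$.
Let $C = \coprod_n C_n$, with its natural map $\iota \colon C \to R$.
Define a poset
\[
	X = R \sqcup C \sqcup \{z_1,z_2,\dots\}
\]
by keeping the orders of $R$ and $C$, and adding the relations $r < c$ for $r \leq \iota(c)$, and $z_n < c$ for $c$ in the summand $C_n$.
\end{construction}

\begin{proposition}\label{prop:X}
The space $X$ is wclwc.
For $e \in \E$, the unit $e \to \Gamma(X;e)$ is an equivalence if and only if the pullback of $\theta_e$ along the diagonal $e \to e^W$ is an equivalence.
\end{proposition}

\begin{proof}
The opens $A = R \cup C$ and $B = C \cup \{z_1,z_2,\dots\}$ cover $X$ and meet in $C$.
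The retraction $\rho \colon A \to R$ extending $\iota$ is order-preserving and satisfies $\rho \leq \id$.
So it is a homotopy equivalence: the homotopy that is $\rho$ at time $0$ and the identity at all later times is continuous.
The space $B$ is the disjoint union of the contractible finite posets $C_n \cup \{z_n\}$.
Thus $\Pi_\infty(X)$ is obtained from $W$ by attaching a cone to each summand, and is contractible.

Both $\Gamma(-;e)$ and $e^{\Pi_\infty(-)}$ take the cover $X = A \cup B$ to a cartesian square, and $\gamma_B$ and $\gamma_C$ are equivalences by Notation \ref{ntn:gamma}.
So $\gamma_X$ is the pullback of $\gamma_A$ along $e \simeq e^{\Pi_\infty(X)} \to e^{\Pi_\infty(A)} \simeq e^W$.
By Lemma \ref{lem:R}, $\gamma_A \simeq \gamma_R \simeq \theta_e$.
Finally, the unit is a section of $\gamma_X$.
\end{proof}

\subsection{Locally truncated coefficients}\label{subsec:classification}

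\begin{observation}\label{obs:truncated}
If $\E$ is locally truncated, then every $\E$-valued sheaf $F$ is a hypersheaf.
Indeed, the objects $c$ for which $\Map_{\E}(c,F(-))$ is hypercomplete are closed under colimits, and truncated sheaves of spaces are hypercomplete.
\end{observation}

\begin{proposition}\label{prop:truncated}
Let $X$ be the space of Construction \ref{constr:X}, and assume that $e \to \Gamma(X;e)$ is an equivalence for all $e \in \E$.
\begin{enumerate}
	\item If $\E$ is compactly generated, then it is locally truncated.
	\item If $\E$ is stable or an $\infty$-topos, then $\E \simeq \ast$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e$ be a pointed object, in any presentable $\infty$-category with left exact filtered colimits, such that the pullback of $\theta_e$ along the diagonal is an equivalence.
Evaluation at the wedge point makes $\theta_e$ and the diagonal into maps over $e$.
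Pulling back along the base point, we find that $\colim_N \prod_{n=1}^N \Omega^n e \to \prod_{n \geq 1} \Omega^n e$ has terminal fiber.
Taking loops, we get an equivalence
\begin{equation}\label{eq:sumproduct}
	\colim_N \prod_{n=2}^N \Omega^n e \xrightarrow{\ \sim\ } \prod_{n \geq 2} \Omega^n e .
\end{equation}

(1) Let $c \in \E$ be compact.
The functor $\Map_{\E}(c,-)$ preserves limits and filtered colimits.
By Proposition \ref{prop:X}, \eqref{eq:sumproduct} therefore holds for each space $\Map_{\E}(c,e)$ with any base point $f$.
On $\pi_0$, this says that only finitely many of the groups $\pi_n(\Map_{\E}(c,e),f)$ are nonzero.
If there were no bound independent of $e$ and $f$, we could choose $f_m \colon c \to e_m$ with a nonzero homotopy group in some degree $\geq m$.
Then $(f_m) \colon c \to \prod_m e_m$ would have infinitely many, a contradiction.

(2) If $\E$ is stable, let $a$ be any object and $e = \prod_{m} \Sigma^m a$.
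If $\E$ is an $\infty$-topos, let $a$ be the constant object on $\ZZ$ and $e$ the product of the constant objects on the spaces $K(\ZZ,m)$.
In both cases $a$ is a pointed retract of each $\Omega^n e$.
By \eqref{eq:sumproduct}, the canonical map $\beta \colon \bigoplus_{\NN} a \to \prod_{\NN} a$ is an isomorphism in an additive category: the homotopy category of $\E$ in the first case, and the category of discrete abelian group objects in the second.
We use the Eilenberg swindle.
Put $t = \nabla\beta^{-1}\Delta \colon a \to a$, where $\Delta$ is the diagonal and $\nabla$ the codiagonal.
Splitting off the first summand gives $t = \id_a + t$, so $a = 0$.
In the stable case this is the claim.
In an $\infty$-topos coproducts are disjoint, so $a = 0$ forces the terminal object to be initial.
\end{proof}

\begin{theorem}\label{thm:sheaves}
Let $P$ be nonempty, and let $\E$ be compactly generated, stable, or an $\infty$-topos.
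Then $\Cons_P(-;\E)$ is strongly homotopy-invariant if and only if $\E$ is locally truncated.
It is homotopy-invariant if and only if $P$ is Noetherian or $\E$ is locally truncated.
If $\E$ is stable or an $\infty$-topos and is locally truncated, then $\E \simeq \ast$.
\end{theorem}

\begin{proof}
Strong homotopy-invariance, applied to a one-point stratified space, says that $\E \to \LC(X;\E)$ is an equivalence.
Then $e \to \Gamma(X;e)$ is an equivalence for all $e$, and $\E$ is locally truncated by Proposition \ref{prop:truncated}.

Conversely, let $\E$ be locally truncated.
By Observation \ref{obs:truncated} and Recollection \ref{rec:HPT}(1), the hypothesis of Proposition \ref{prop:truncated} holds.
This proves the last claim, and shows that $\E$ is compactly generated in all three cases.
So $\Cons_P(-;\E) = \Cons_P^{\hyp}(-;\E)$ is strongly homotopy-invariant by Recollection \ref{rec:assembled} and Proposition \ref{prop:criterion}.

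The statement about homotopy-invariance now follows from Corollary \ref{cor:noetherian} and Theorem \ref{thm:nonnoetherian}.
\end{proof}

%=====================================================================
\section{Arbitrary posets on restricted classes of spaces}\label{sec:geometric}

In this section $P$ is an arbitrary poset.
We prove the two positive parts of Theorem \ref{intro:geometric} in \S\S\ref{subsec:LCH} and \ref{subsec:metrizable}, and construct the paracompact counterexample in \S\ref{subsec:Moore}.

\subsection{Locally compact \& completely metrizable spaces}\label{subsec:LCH}

The following lemma is a variant of the theorem of Gerlits and Juh\'asz that left-separated compact spaces are scattered \cite{GJ}.
Note that $P$ need not be countable.

\begin{lemma}\label{lem:interior}
Let $\sigma \colon C \to P$ be a nonempty stratified space that is locally compact Hausdorff or completely metrizable.
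Then some stratum of $C$ has nonempty interior.
\end{lemma}

\begin{proof}
Suppose not.
Then for each open $V$ and $x \in V$, the open set $V \cap C_{>\sigma(x)}$ is nonempty, since otherwise $V \cap C_{\geq \sigma(x)}$ lies in one stratum.
So we can choose nonempty opens $V_n$ and points $x_n \in V_n$ with
\[
	\overline{V_{n+1}} \subset V_n \cap C_{>\sigma(x_n)} .
\]
We may arrange that $\overline{V_0}$ is compact, or that the diameters of the $V_n$ tend to $0$ in a complete metric.
Then $(x_n)$ has a cluster point $x$.
It lies in every $\overline{V_{n+1}}$, so $\sigma(x) > \sigma(x_n)$ for all $n$.
But then the neighborhood $C_{\geq \sigma(x)}$ of $x$ contains no $x_n$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:LCH}
Let $S$ be a locally compact Hausdorff or completely metrizable $P$-stratified space, and assume that filtered colimits in $\E$ are left exact.
For every space $X$, all stratumwise equivalences in $\Sh^?(S \times X;\E)$ are equivalences.
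Hence $\Cons_P^?(S;\E) \to \Cons_P^?(S \times X;\E)$ is an equivalence for $X = [0,1]$, and, in the case of hypersheaves, for every wclwc $X$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:interior} applies to each nonempty closed subspace of $S$.
Use Lemma \ref{lem:devissage} for the projection $S \times X \to S$, and then Recollection \ref{rec:HPT}(3).
\end{proof}

\subsection{Metrizable spaces \& CW complexes}\label{subsec:metrizable}

The Schubert cells of an infinite Grassmannian all have empty interior, so here we need a different argument.
It imitates the countable closed sum theorem of dimension theory.

\begin{lemma}\label{lem:obstruction}
Let $\mathcal{B}$ be a basis of a space $S$ that is closed under binary intersections, and let $\phi \colon F \to G$ be a morphism of $\Sh(S)$ that is not an equivalence.
Then there are $V \in \mathcal{B}$ and $H \in \Sh(V)$ such that $H(V) = \varnothing$, and $f^*H$ is terminal for every map $f \colon T \to V$ for which $f^*\phi$ is an equivalence.
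\end{lemma}

\begin{proof}
By \v{C}ech descent, $\phi(V)$ fails to be an equivalence for some $V \in \mathcal{B}$.
So for some $k \geq -1$ there is a section over $V$ of the target of
\[
	F \to F^{S^k} \times_{G^{S^k}} G
\]
that does not lift, where $S^{-1} = \varnothing$.
Let $H$ be the fiber over this section.
The last claim holds because $f^*$ is left exact.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $S$ be a paracompact Hausdorff space that is the union of closed subspaces $Z_0,Z_1,\dots$.
Then the restriction functors $\Sh(S) \to \Sh(Z_n)$ are jointly conservative.
\end{proposition}

\begin{proof}
The open $F_\sigma$ subsets of $S$ are paracompact and form a basis closed under binary intersections.
By Lemma \ref{lem:obstruction}, after replacing $S$ by one of them, it suffices to show that a sheaf $H$ that is terminal on each $Z_n$ has a global section.
We use \cite[Corollary 7.1.5.6]{HTT}: a section of the restriction of a sheaf of spaces to a closed subspace of a paracompact Hausdorff space extends, up to homotopy, to an open neighborhood.

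We construct closed sets $K_n$ and sections $s_n$ of $H|_{K_n}$, starting from $K_0 = \varnothing$.
The restriction of $H$ to $K_n \cup Z_n$ is terminal off $K_n$.
By Recollection \ref{rec:closed}, $s_n$ extends to $K_n \cup Z_n$, and hence up to homotopy to an open neighborhood of this set.
By normality, that neighborhood contains a closed set $K_{n+1}$ with $K_n \cup Z_n \subset \interior(K_{n+1})$.
Let $s_{n+1}$ be the restriction of the extended section to $K_{n+1}$.

The opens $\interior(K_n)$ increase and cover $S$, so $H(S) \simeq \lim_n H(\interior(K_n))$.
The $s_n$ give compatible path components in this tower, so its limit is nonempty.
\end{proof}

\begin{lemma}\label{lem:metric}
A metrizable stratified space $\sigma \colon S \to P$ is a countable union of closed subspaces on each of which $\sigma$ is locally constant.
\end{lemma}

\begin{proof}
Fix a metric, and let $Z_n$ be the set of $x$ such that the open ball $B(x,1/n)$ lies in $S_{\geq \sigma(x)}$.
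These sets cover $S$.
If $x,y \in Z_n$ are at distance less than $1/n$, then $\sigma(x) \leq \sigma(y) \leq \sigma(x)$.
To see that $Z_n$ is closed, let $x_k \to x$ with $x_k \in Z_n$.
Then $\sigma(x_k)$ is eventually equal to some $p$.
For large $k$ we have $x \in B(x_k,1/n)$ and $x_k \in S_{\geq \sigma(x)}$, so $\sigma(x) = p$.
Each point of $B(x,1/n)$ lies in $B(x_k,1/n) \subset S_{\geq p}$ for large $k$.
Thus $x \in Z_n$.
\end{proof}

\begin{theorem}\label{thm:metrizable}
Let $\E$ be compactly assembled and let $S$ be a paracompact Hausdorff $P$-stratified space.
Assume that $S$ is a countable union of closed subspaces, each of which is metrizable, is locally compact, or has Noetherian image in $P$.
Then every stratumwise equivalence in $\Sh(S;\E)$ is an equivalence, and
\[
	\Cons_P(S;\E) \to \Cons_P(S \times [0,1];\E)
\]
is an equivalence.
\end{theorem}

\begin{proof}
For the first claim we may take $\E = \Spc$, by Recollection \ref{rec:assembled}.
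A stratumwise equivalence restricts to an equivalence on each of the given closed subspaces.
For the metrizable ones this follows from Lemma \ref{lem:metric} and Proposition \ref{prop:sum}, and for the others from Theorem \ref{thm:LCH} or Corollary \ref{cor:noetherian}.
Now apply Proposition \ref{prop:sum} to $S$.
The space $S \times [0,1]$ satisfies the same hypotheses, so the second claim follows from Recollection \ref{rec:HPT}(3).
\end{proof}

\begin{example}
Theorem \ref{thm:metrizable} applies to every stratification of a CW complex.
Indeed, a CW complex is paracompact Hausdorff.
For each $n$ and $k \geq 1$, the union of the concentric closed balls of radius $1 - 1/k$ in its $n$-cells is closed and locally compact, and these subspaces cover it.
The theorem also applies to every paracompact Hausdorff $\NN$-stratified space.
By Example \ref{ex:rationals}, it does not extend to all stable coefficients or to all $\infty$-topoi.
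\end{example}

\subsection{A paracompact counterexample}\label{subsec:Moore}

Paracompactness alone is not enough in Theorem \ref{thm:metrizable}.
Our example uses Moore's L space, and needs no set-theoretic hypothesis beyond ZFC.

\begin{recollection}\label{rec:Moore}
Moore \cite[\S7]{Moore} constructs a regular Hausdorff space $\Lambda$ that is hereditarily Lindel\"of and not separable, and such that every continuous map from $\Lambda$ to a metric space has countable image.

Choose points $t_\alpha \in \Lambda$ for $\alpha < \omega_1$, each outside the closure of the earlier ones.
Let $T$ be the resulting subspace, identified with $\omega_1$ as a set.
Then:
\begin{enumerate}
	\item Initial segments of $T$ are closed, so the identity $T \to \omega_1$ is a stratification.
	\item For closed sets $T_0,T_1,\ldots \subset T$, there are only countably many sets of the form $\{n \mid t \in T_n\}$ with $t \in T$.
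\end{enumerate}
For (2), note that $\Lambda$ is perfectly normal, so the closure of each $T_n$ in $\Lambda$ is the zero set of a continuous function.
Together these functions give a map $\Lambda \to \RR^{\NN}$, whose image is countable.
\end{recollection}

We need to extend sections from a subspace that is not closed.

\begin{lemma}\label{lem:extension}
Let $M$ be a regular Hausdorff hereditarily Lindel\"of space, $i \colon S \hookrightarrow M$ any subspace, and $H \in \Sh(M)$.
Then the presheaf $i^{-1}H$ is a sheaf.
In particular, if $i^*H$ has a global section, then $H$ has a section over an open neighborhood of $S$.
\end{lemma}

\begin{proof}
Write $\Phi = i^{-1}H$, so that $\Phi(V) = \colim_{O \supset V} H(O)$.
Every subspace of $M$ is paracompact, hence normal.
So two \emph{separated} subsets of $M$, meaning that each misses the closure of the other, have disjoint open neighborhoods.
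Clearly $\Phi(\varnothing) \simeq \ast$.
We check descent for three kinds of covers of an open $V \subset S$.

(a) \emph{Covers $V = V_1 \cup V_2$.}
Take the filtered colimit of the cartesian squares that $H$ assigns to the covers $O_1 \cup O_2$, over all pairs of opens $O_k \supset V_k$ of $M$.
The sets $O_1$, $O_2$, and $O_1 \cup O_2$ are cofinal among the neighborhoods of $V_1$, $V_2$, and $V$.
It remains to see that the $O_1 \cap O_2$ are cofinal among the neighborhoods $O$ of $V_1 \cap V_2$.
The sets $V_1 \smallsetminus V_2$ and $V_2 \smallsetminus V_1$ are separated, so they have disjoint open neighborhoods $N_1$ and $N_2$.
Then $O_k = N_k \cup O$ satisfies $O_1 \cap O_2 = O$.

(b) \emph{Countable disjoint covers $V = \coprod_n V_n$.}
Choose disjoint opens $N_n \supset V_n$ and $N'_n \supset V \smallsetminus V_n$ of $M$.
The opens $N_n \cap \bigcap_{m<n} N'_m$ are pairwise disjoint neighborhoods of the $V_n$.
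So $\Phi(V)$ is the colimit of $\prod_n H(O_n)$ over all sequences of smaller neighborhoods $O_n \supset V_n$.
Products distribute over filtered colimits in $\Spc$, so this colimit is $\prod_n \Phi(V_n)$.

(c) \emph{Covers by the sets $\{h < n\}$, for a continuous function $h \colon V \to [0,\infty)$.}
Put $B_k = h^{-1}((k-1,k+1))$ for $k \geq 0$.
By (a) and (b),
\[
	\Phi(V) \simeq \prod_{k \text{ even}} \Phi(B_k) \times_{\prod_k \Phi(B_k \cap B_{k+1})} \prod_{k \text{ odd}} \Phi(B_k) .
\]
The same formula, using only $B_0,\dots,B_{n-1}$, computes $\Phi(\{h<n\})$.
Hence $\Phi(V) \simeq \lim_n \Phi(\{h<n\})$.

The sieves for which $\Phi$ satisfies descent after every pullback form a Grothendieck topology on $\Open(S)$.
By (a) and (c), it contains the finite covers and the covers in (c).
Let $\mathcal{U}$ be any open cover of $V$.
Choose a countable subcover $U_1,U_2,\dots$ and a locally finite partition of unity $(\rho_m)$ subordinate to it, and put $h = \sum_m m\rho_m$.
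Then $\{h<n\} \subset U_1 \cup \dots \cup U_n$.
By transitivity, $\mathcal{U}$ is a cover for this topology.
\end{proof}

\begin{theorem}\label{thm:Moore}
There is a regular Hausdorff hereditarily Lindel\"of, hence paracompact, $\omega_1$-stratified space $S$ with a sheaf of spaces that is terminal on every stratum and has no global section.
The functor $\Cons_{\omega_1}(S;\Spc) \to \Cons_{\omega_1}(S \times [0,1];\Spc)$ is not an equivalence.
\end{theorem}

\begin{proof}
The $\infty$-topos of sheaves on the Hilbert cube $Q = [0,1]^{\NN}$ is not hypercomplete \cite[\S6.5.4]{HTT}.
So Lemma \ref{lem:obstruction} gives an open $V \subset Q$ and a sheaf $H \in \Sh(V)$ with contractible stalks and no global section.

We use a classical decomposition of $Q$ into $\aleph_1$ zero-dimensional sets.
Choose distinct cosets $D_\beta$ of $\QQ$ in $\RR$, for $\beta < \omega_1$.
Let $V_\alpha \subset V$ consist of the points with no coordinate in $\bigcup_{\beta \geq \alpha} D_\beta$.
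These sets increase with $\alpha$ and cover $V$.
Each $V_\alpha$ lies in $([0,1] \smallsetminus D_\alpha)^{\NN}$, so it is a separable metrizable space with a basis of clopen sets.
Thus its open subsets have covering dimension at most $0$, and $\Sh(V_\alpha)$ is hypercomplete \cite[Corollary 7.2.1.12 and Theorem 7.2.3.6]{HTT}.
So $H|_{V_\alpha}$ is terminal.

Let $T$ be as in Recollection \ref{rec:Moore}.
Since $V$ is second countable, the regular Hausdorff space $M = V \times T$ is hereditarily Lindel\"of.
Put
\[
	S = \{(v,\alpha) \in M \mid v \in V_\alpha\},
\]
stratified by the second coordinate.
The pullback of $H$ to $S$ is terminal on every stratum.

Suppose that this pullback has a global section.
By Lemma \ref{lem:extension}, the pullback of $H$ to $M$ has a section over an open set $O \supset S$.
For $\alpha \in T$, the set $C_\alpha = \{v \in V \mid (v,\alpha) \notin O\}$ is closed in $V$ and disjoint from $V_\alpha$.
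Choose compact sets $K_0,K_1,\ldots \subset V$ that include a neighborhood basis at each point.
Since $K_n$ is compact, the set
\[
	T_n = \{\alpha \in T \mid C_\alpha \cap K_n \neq \varnothing\}
\]
is closed in $T$.
The closed set $C_\alpha$ is determined by $\{n \mid \alpha \in T_n\}$.
By Recollection \ref{rec:Moore}(2), there are only countably many distinct sets $C_\alpha$, so one of them occurs for an unbounded set of indices.
That set is disjoint from every $V_\alpha$, hence empty.
Thus $O$ contains a slice $V \times \{\alpha\}$.
Restricting our section to this slice gives a global section of $H$, a contradiction.

The last claim follows from Proposition \ref{prop:criterion}, applied to the map from our sheaf on $S$ to the terminal sheaf.
\end{proof}

%=====================================================================
\end{document}
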